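# The PASEP at negative $q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the steady state of the partially asymmetric exclusion process (PASEP) with open boundaries remains a probability distribution after the reverse hopping rate $q$ is made negative. For $-1<q<0$ this happens on lattices of every length if and only if the input and output rates satisfy $\max(\alpha,\beta)\ge -q$. At $q=-1$ the region jumps to $4(1-\alpha)(1-\beta)\le\alpha^2\beta^2$, and outside it we find the exact length at which negative weights first appear. For $q<-1$ negative weights occur everywhere except possibly on three curves.

We also give physical settings for the state at $q=-1$, which Johnston and Stringer left as an open problem. Whenever it is positive and $\alpha,\beta\le1$, it is obtained from an antiferromagnetic Ising chain by a local copying rule. When $\max(\alpha,\beta)=1$ it is also the steady state, with the same current, of a driven lattice gas with non-negative three-site rates.

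## 1. Introduction

An exact solution of a stochastic model often makes algebraic sense for parameters at which the model itself does not. For the asymmetric exclusion process, Blythe and Evans [1] used complex boundary rates to locate phase transitions from the zeroes of the normalization. Sasamoto and Williams [2] found that one negative boundary rate turns the steady state of a finite lattice into that of a semi-infinite one, and gave a sufficient condition for its positivity. They asked when such specializations of a Markov chain keep a probabilistic or physical meaning. On a ring, a negative asymmetry appears in the Bethe ansatz solution of the asymmetric avalanche process [3], but this does not address open boundaries.

Johnston and Stringer [4] took up the question for the open PASEP at $q=-1$, where its algebra has a two-dimensional representation. They calculated the normalization, current and density, and found them to be well behaved for $0<\alpha,\beta\le1$. On this evidence they suggested that the model has a probabilistic interpretation, and posed the problem of finding a physical setting for it.

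Those three quantities are sums over configurations, so they can be positive when individual weights are not. To our knowledge the signs of the weights at negative $q$ have not been determined. The tableaux formula of Corteel and Williams [5] makes positivity evident for $q\ge0$, but becomes an alternating sum for $q<0$.

Here we settle the question for all $-1\le q<0$ and all $\alpha,\beta>0$. The suggestion of [4] turns out to be correct on only part of the unit square. On the diagonal $\alpha=\beta$, for instance, it holds exactly when $\alpha\ge\sqrt3-1$. We treat $-1<q<0$ using lattice paths, then $q=-1$ using $2\times2$ matrices, and then $q<-1$. We finish with the two physical settings at $q=-1$.

## 2. Model Definition and Steady State Weights

Each of $N$ sites is empty (0) or occupied (1). Particles enter site 1 at rate $\alpha>0$ and leave site $N$ at rate $\beta>0$. The exchanges $10\to01$ and $01\to10$ have rates $1$ and $q$. Suppose that

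$$
DE-qED=D+E,\qquad \alpha\langle W|E=\langle W|,\qquad \beta D|V\rangle=|V\rangle,\qquad \langle W|V\rangle=1. \tag{2.1}
$$

Write $X_1=D$, $X_0=E$ and $C=D+E$, and call $\langle X\rangle=\langle W|X|V\rangle$ the *weight* of a word $X$. The matrix product ansatz [6] states that the weights solve the stationary master equation, so that

$$
P(\tau_1,\dots,\tau_N)=\frac{\langle X_{\tau_1}\cdots X_{\tau_N}\rangle}{Z_N},\qquad Z_N=\langle C^N\rangle, \tag{2.2}
$$

with current $J_N=Z_{N-1}/Z_N$. This statement is algebraic and does not depend on the sign of $q$. As in [4], we use it to define the steady state when $q<0$.

Normal ordering shows that the weights are fixed by (2.1), so any representation may be used to calculate them. They are unchanged if we reverse the word and exchange both $D\leftrightarrow E$ and $\alpha\leftrightarrow\beta$. This is the particle-hole symmetry.

Since $\langle D^N\rangle=\beta^{-N}>0$, equation (2.2) gives a probability distribution exactly when every word of length $N$ has non-negative weight. We call the steady state *positive* if this holds for all $N$. Throughout we write

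$$
p=-q>0,\qquad a=\frac{1-q}{\alpha}-1,\qquad b=\frac{1-q}{\beta}-1 .
$$

Thus $a,b>-1$, and $\beta\ge p$ is equivalent to $b\le1/p$. Sections 3 to 6 prove the following result.

**Theorem.** *Let $\alpha,\beta>0$.*

1. *For $-1<q<0$ the steady state is positive if and only if $\max(\alpha,\beta)\ge-q$.*
2. *For $q=-1$ it is positive if and only if $4(1-\alpha)(1-\beta)\le\alpha^2\beta^2$. Otherwise it is a probability distribution exactly for $N<N_*$, where $N_*$ is given by (5.6).*
3. *For $q<-1$ it is not positive unless $ab=1$, $abq=1$ or $abq^2=1$.*

*In the positive cases of parts 1 and 2, every configuration has strictly positive probability.*

Following [7], put $(1-q)D=1+d$ and $(1-q)E=1+e$. Then (2.1) becomes

$$
de-q\,ed=1-q,\qquad \langle W|e=a\langle W|,\qquad d|V\rangle=b|V\rangle. \tag{2.3}
$$

We need two representations of these relations. The first is the familiar realization of the $q$-oscillator by multiplication and a $q$-derivative (see [8] for a recent use in the PASEP), with an added diagonal term. It acts on polynomials in $z$ by

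$$
e\,z^n=z^{n+1},\qquad d\,z^n=bq^nz^n+(1-q^n)z^{n-1},\qquad |V\rangle=1,\qquad \langle W|f=f(a). \tag{2.4}
$$

The relations (2.3) are checked directly on monomials.

The second is the Al-Salam–Chihara representation [9]. It has $\langle W|=(1,0,\dots)$ and $|V\rangle=(1,0,\dots)^T$, and its non-zero entries are

$$
d_{nn}=bq^n,\qquad e_{nn}=aq^n,\qquad d_{n,n+1}=e_{n+1,n}=\sqrt{(1-q^{n+1})(1-abq^{n})},\qquad n\ge0. \tag{2.5}
$$

## 3. Positive weights: $\max(\alpha,\beta)\ge-q$

Let $0<p\le1$ and $\max(\alpha,\beta)\ge p$. By symmetry we may take $\beta\ge\alpha$, so that $b\le a$ and $-1<b\le1/p$. For every $n\ge0$ we then have

$$
1+bq^n\ge0,\qquad 1-q^n\ge0 .
$$

If $a\ge0$ we use (2.4). Both $1+d$ and $1+e$ preserve the set of polynomials with non-negative coefficients and a strictly positive constant term. Such a polynomial is strictly positive at $z=a$, so every weight is strictly positive.

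If $a<0$, then $a$ and $b$ both lie in $(-1,0)$, and we use (2.5). The matrices $D$ and $E$ have non-negative entries and strictly positive diagonals, so the same conclusion holds.

## 4. Negative weights from lattice paths: $\max(\alpha,\beta)<-q<1$

Now let $0<p<1$ and $a,b>1/p$. Short words need not reveal any negativity. For example,

$$
\langle DE\rangle=\frac{\alpha+\beta-p}{\alpha\beta}
$$

is negative only if $\alpha+\beta<p$. We therefore look at long words.

Lattice path expansions of PASEP weights are standard [10]. The idea here is to find a positive combination of words whose path expansion has exactly one negative step. For $c>1$ define

$$
T=(c+d)(1+e)=(c-1)(1-q)E+(1-q)^2DE,\qquad g_n=\langle T^n\rangle. \tag{4.1}
$$

If the steady state is positive, then $g_n\ge0$ for all $n$. We show that this fails for a suitable $c$.

In the representation (2.4),

$$
Tz^k=u_kz^{k+1}+m_kz^k+v_kz^{k-1},
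$$

where

$$
u_k=c+bq^{k+1},\qquad m_k=c+1+bq^k-q^{k+1},\qquad v_k=1-q^k. \tag{4.2}
$$

Hence $g_n$ is a sum over $n$-step paths on the non-negative integers that start at height 0. Up, level and down steps from height $k$ have weights $u_k$, $m_k$ and $v_k$. A path ending at height $k$ receives a further factor $a^k$.

Put $\lambda=ca+c+1+1/a$. We choose $c$ so that

$$
\max\{1,\;bp^3,\;bp-1+p^2\}<c<bp\qquad\text{and}\qquad \lambda>m_0. \tag{4.3}
$$

Any $c$ slightly below $bp$ will do. The interval is non-empty because $bp>1$ and $p<1$. Also $\lambda-m_0=ca+1/a-b-p$, which at $c=bp$ equals

$$
(ap-1)(b-1/a)>0 .
$$

With this choice $u_0=c-bp$ is negative, and all the other step weights are positive. Indeed, $u_k\ge c-bp^3$ and $v_k>0$ for $k\ge1$. Moreover $m_k>0$ for even $k$, and $m_k\ge c-bp+1-p^2$ for odd $k$.

Let $h_n$ be the total weight, including the final factor, of the $n$-step paths from height 1 that never visit 0. Let $r_j$ be the total weight of the $j$-step paths from height 1 that reach 0 for the first time at their last step. Neither kind of path uses $u_0$, so $h_n,r_j\ge0$. Splitting a path at its first step and its first return to 0 gives

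$$
g_{n+1}=m_0g_n-|u_0|\Big(h_n+\sum_{j=1}^nr_jg_{n-j}\Big). \tag{4.4}
$$

Suppose that all the $g_n$ are non-negative. Then $0\le g_{n+1}\le m_0g_n-|u_0|h_n$. Since $g_0=1$, this implies first that $g_n\le m_0^n$ and then that

$$
h_n\le \frac{m_0^{\,n+1}}{|u_0|}. \tag{4.5}
$$

We now show that paths far from the axis make $h_n$ grow faster than this. Fix $\kappa\in(0,1)$ with $\kappa\lambda>m_0$. As $q^k\to0$, there is a $K\ge1$ such that

$$
u_k\ge\kappa c,\qquad m_k\ge\kappa(c+1),\qquad v_k\ge\kappa\qquad(k>K).
$$

Let $M$ act on functions of $k\ge1$ by

$$
(Mf)(k)=u_kf(k+1)+m_kf(k)+v_kf(k-1),\qquad f(0)=0 .
$$

This operator has non-negative entries, and $h_n=(M^n\omega)(1)$ with $\omega(k)=a^k$. Define

$$
\chi(k)=\begin{cases}a^{k-K}-(ca)^{-(k-K)},&k\ge K,\\ 0,&k<K.\end{cases}
$$

Since $a,c>1$ we have $0\le\chi\le\omega$. Both $a^k$ and $(ca)^{-k}$ solve

$$
cf(k+1)+(c+1)f(k)+f(k-1)=\lambda f(k),
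$$

so $(M\chi)(k)\ge\kappa\lambda\,\chi(k)$ for $k>K$. The same inequality holds for $1\le k\le K$, where $\chi$ vanishes. Therefore

$$
h_{n+K}\ge(\kappa\lambda)^n(M^K\chi)(1)\ge(\kappa\lambda)^n\,u_1\cdots u_K\,\chi(K+1). \tag{4.6}
$$

The constant on the right is strictly positive and $\kappa\lambda>m_0$, so (4.6) contradicts (4.5) for large $n$.

Some $g_n$ is thus negative, which completes the proof of part 1. By (4.1), a negative weight occurs among the products of $E$ and $DE$, that is, for a configuration with no two adjacent particles.

## 5. The two-dimensional representation: $q=-1$

At $p=1$ the interval in (4.3) is empty, and the answer changes. Put

$$
x=\frac1\alpha,\qquad y=\frac1\beta,\qquad A=x(x-1),\qquad B=y(y-1).
$$

The condition in part 2 then reads $4AB\le1$. We write the representation of [4] without square roots as

$$
D=\begin{pmatrix}y&1\\0&1-y\end{pmatrix},\qquad E=\begin{pmatrix}x&0\\x+y-2xy&1-x\end{pmatrix},\qquad \langle W|=(1,0),\qquad |V\rangle=(1,0)^T. \tag{5.1}
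$$

The matrices $D$, $E$ and $DE$ all have trace 1, and their determinants are $-B$, $-A$ and $AB$. The Cayley–Hamilton theorem gives

$$
D^2=D+B,\qquad E^2=E+A,\qquad (DE)^2=DE-AB. \tag{5.2}
$$

If $\max(\alpha,\beta)\ge1$, the weights are strictly positive by section 3. In this case $4AB\le1$ also holds, since either $AB\le0$ or both $A$ and $B$ lie in $[-1/4,0)$. We may therefore assume $\alpha,\beta<1$, so that $A,B>0$.

The first two relations in (5.2) reduce any word to a non-empty sum of alternating words of no greater length, with positive coefficients. An initial $E$ and a final $D$ contribute the factors $x$ and $y$. Every weight at length $N$ is thus a positive combination of some of the numbers

$$
f_n=\langle(DE)^n\rangle,\qquad 0\le 2n\le N .
$$

Conversely, $\langle(DE)^nD^{N-2n}\rangle=y^{N-2n}f_n$. Hence *the state of length $N$ is a probability distribution if and only if $f_n\ge0$ for all $n\le N/2$.* From (5.1) and (5.2),

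$$
f_0=1,\qquad f_1=1-(x-1)(y-1),\qquad f_{n+1}=f_n-ABf_{n-1}. \tag{5.3}
$$

Suppose first that $4AB\le1$. The characteristic roots $\mu_\pm=\frac12(1\pm\sqrt{1-4AB})$ are real and positive. Since $(x-1)^2(y-1)^2<AB\le1/4$, we have $f_1>1/2\ge\mu_-$. Then

$$
f_{n+1}-\mu_-f_n=\mu_+^n(f_1-\mu_-)>0,
$$

and induction gives $f_n>0$ for all $n$.

Suppose next that $4AB>1$. Define $\theta\in(0,\pi/2)$ and $\phi\in(0,\pi)$ by

$$
\tan\theta=\sqrt{4AB-1},\qquad \cot\phi=\frac{2f_1-1}{\sqrt{4AB-1}}. \tag{5.4}
$$

The solution of (5.3) is now

$$
f_n=(AB)^{n/2}\,\frac{\sin(n\theta+\phi)}{\sin\phi}. \tag{5.5}
$$

As $\theta<\pi/2$, this first becomes negative at the least $n$ with $n\theta+\phi>\pi$. Negative weights are therefore present exactly when $N\ge N_*$, where

$$
N_*=2\left\lfloor\frac{\pi-\phi}{\theta}\right\rfloor+2. \tag{5.6}
$$

This proves part 2.

For example, $\alpha=\beta=1/2$ gives $f_1=0$, $f_2=-4$ and $N_*=4$. The density profile in figure 6 of [4] has $a=b=20$, or $\alpha=\beta=2/21$. There $N_*=2$, so that profile belongs to a signed measure.

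Positivity is also re-entrant as a function of $q$. For fixed $\alpha,\beta<1$ with $4AB\le1$, it holds for $-\max(\alpha,\beta)\le q<0$, fails for $-1<q<-\max(\alpha,\beta)$, and returns at $q=-1$.

## 6. Negative weights when $q<-1$

Let $p>1$, and suppose first that $b\ne0$. The polynomials

$$
\psi_n(z)=\prod_{j=0}^{n-1}\Big(z-\frac1{bq^j}\Big)
$$

satisfy $d\psi_n=bq^n\psi_n$ in the representation (2.4). This follows by induction from $\psi_{n+1}=(e-1/(bq^n))\psi_n$ and (2.3). Expanding the monic polynomial $(1+z)^n$ in this basis gives

$$
(1-q)^{m+n}\langle D^mE^n\rangle=\psi_n(a)(1+bq^n)^m+\sum_{j<n}\gamma_{nj}(1+bq^j)^m, \tag{6.1}
$$

where the $\gamma_{nj}$ do not depend on $m$.

If $abq^k\ne1$ for all $k\ge0$, then no $\psi_n(a)$ vanishes. Choose $n$ with $bq^n<0$, so large that $|b|p^n-1>1+|b|p^{n-1}$. The first term of (6.1) then dominates as $m\to\infty$ and alternates in sign.

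The curves $abq^k=1$ are those on which the finite dimensional representations of [11, 12] exist. On them

$$
\psi_n(a)=a^n\prod_{j<n}(1-q^{k-j}).
$$

Let $k\ge3$, and choose $n\in\{0,1\}$ with $bq^n>0$. The values $\psi_n(a)$ and $\psi_{n+2}(a)$ are non-zero. For both $n$ and $n+2$, the first term of (6.1) has a positive base and dominates as $m\to\infty$. But

$$
\frac{\psi_{n+2}(a)}{\psi_n(a)}=a^2(1-q^{k-n})(1-q^{k-n-1})<0,
$$

because exactly one of the two positive exponents is even. So one of $\langle D^mE^n\rangle$ and $\langle D^mE^{n+2}\rangle$ is negative for large $m$.

The case $b=0$, $a\ne0$ follows by symmetry. If $a=b=0$, then (2.4) gives

$$
(1-q)^{n+2}\langle D^2E^n\rangle=1+2n(1-q)+\binom n2(1-q)(1-q^2),
$$

which is negative for large $n$. This proves part 3.

## 7. The PASEP at $q=-1$ and the Ising chain

Return to $q=-1$, with $\alpha,\beta\le1$ and $4AB\le1$. Put $\mu=\frac12(1+\sqrt{1-4AB})$ and

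$$
w=\sqrt{1+A+B},\qquad s=\frac{\mu}{\mu+A},\qquad t=\frac{\mu}{\mu+B}.
$$

Then $w\ge1$ and $s,t\in(0,1]$. From $\mu(1-\mu)=AB$ we get $w^2=(\mu+A)(\mu+B)/\mu$, and hence

$$
w^2st=\mu,\qquad w^2(1-s)(1-t)=1-\mu,\qquad w^2(1-s)t=A,\qquad w^2s(1-t)=B. \tag{7.1}
$$

Consider the non-negative matrices and vectors

$$
D=\begin{pmatrix}1&ws\\w(1-t)&0\end{pmatrix},\quad E=\begin{pmatrix}0&w(1-s)\\wt&1\end{pmatrix},\quad \langle W|=(wt,\;x),\quad |V\rangle\propto\begin{pmatrix}y\\w(1-t)\end{pmatrix}. \tag{7.2}
$$

By (7.1),

$$
DE=\begin{pmatrix}\mu&w\\0&1-\mu\end{pmatrix},\qquad ED=\begin{pmatrix}1-\mu&0\\w&\mu\end{pmatrix},\qquad C=\begin{pmatrix}1&w\\w&1\end{pmatrix},
$$

so $DE+ED=D+E$. The boundary conditions reduce to $A+x=x^2$ and $B+y=y^2$. Also $\langle W|V\rangle>0$, so it can be normalized to 1. Thus (7.2) is a representation of (2.1).

Label the rows and columns by a spin $\eta=1,0$, in that order. The matrix $C$ is the transfer matrix of a zero-field antiferromagnetic Ising chain with weight $w$ per domain wall. Writing out the matrix product in (2.2) shows that the steady state is generated exactly by two steps.

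1. Draw spins $\eta_0,\dots,\eta_N$ with probability proportional to $W_{\eta_0}\,w^{\#\{j:\,\eta_{j-1}\ne\eta_j\}}\,V_{\eta_N}$.
2. Independently for each $j$, let $\tau_j$ copy one of $\eta_{j-1},\eta_j$. If they differ, it copies the left spin with probability $s$ at a wall $10$, and with probability $t$ at a wall $01$.

This accounts for the results of [4]. The eigenvalues found there are $1\pm w$, since $4w^2=2+a^2+b^2$. The oscillating boundary corrections are the ordinary antiferromagnetic correlations of the chain. The bulk density is

$$
\frac{1+w(s+1-t)}{2(1+w)}=\frac{1+2B+w}{2w(1+w)},
$$

which agrees with the expression in [4] because $b^2=1+4B$. The edge of the positive region, $4AB=1$, is where the copying probabilities cease to be real.

## 8. A driven lattice gas with the $q=-1$ steady state

Whenever the weights are strictly positive, the negative rate can be removed in a formal way. We delete the left hop and give the right hop the rate

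$$
1+p\,\frac{\langle\cdots ED\cdots\rangle}{\langle\cdots DE\cdots\rangle}.
$$

The net flux between any two configurations is unchanged, and hence so are the steady state and the current. These rates, however, depend on the whole configuration. We now show that at $q=-1$, $\beta=1$ and $0<\alpha\le1$, local rates suffice.

For $N\ge3$ consider the following moves, with $A=(1-\alpha)/\alpha^2$ as before. Rates that produce the same transition are added.

| Move | Position | Rate |
|---|---|---|
| $0\to1$ | site 1 | $\alpha$ |
| $1\to0$ | site $N$ | $1$ |
| $10\to01$ | first bond | $1+1/\alpha$ |
| $01\to10$ | first bond | $1/\alpha-1$ |
| $10\to01$ | interior bonds | $2$ |
| $10\to01$ | last bond | $2+A$ |
| $100\to001$, $001\to100$, $101\to110$, $101\to011$ | any three consecutive sites | $A$ each |

*This Markov chain has (2.2), at $q=-1$ and $\beta=1$, as its unique steady state, and its current is $Z_{N-1}/Z_N$.*

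The rates are non-negative. The chain is irreducible because it contains all the moves of the totally asymmetric process. To prove stationarity we write its generator as $H+G$, where $H$ is the signed generator of the PASEP at $q=-1$. Since $H$ annihilates the weights, it is enough to show that $G$ does too. We use the three-site form of the cancellation mechanism [13].

The operator $G$ is the sum of three kinds of term:

- On each window of three sites, the four moves in the last row of the table, together with $10\leftrightarrow01$ at rate $\frac12$ on each of the two bonds.
- On the first bond, $10\leftrightarrow01$ at the additional rate $x-\frac12$.
- On the last bond, $10\to01$ at the additional rate $A+\frac12$, and $01\to10$ at the additional rate $\frac12$.

Here $B=0$, so $D^2=D$, $E^2=E+A$ and $DE+ED=D+E$. These relations imply

$$
DED=D,\qquad DEE=DE+AD,\qquad EED=ED+AD,\qquad EDE=E+A-AD. \tag{8.1}
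$$

Define

$$
Y=A-\left(2A+\tfrac12\right)D+\tfrac12E,\qquad \Xi_{10}=Y,\qquad \Xi_{01}=-Y,\qquad \Xi_{00}=\Xi_{11}=0 .
$$

We claim that the net flow into the state $\sigma_1\sigma_2\sigma_3$ of a window is

$$
\Xi_{\sigma_1\sigma_2}X_{\sigma_3}-X_{\sigma_1}\Xi_{\sigma_2\sigma_3}. \tag{8.2}
$$

For the states $100$ and $110$, (8.1) gives respectively

$$
\begin{aligned}
A(EED-DEE)+\tfrac12(EDE-DEE)&=\left(A+\tfrac12\right)E+\tfrac12A-\left(2A+\tfrac12\right)DE=YE,\\
\left(A+\tfrac12\right)DED-\tfrac12DDE&=\left(A+\tfrac12\right)D-\tfrac12DE=-DY,
\end{aligned}
$$

as required. The window rates and the algebraic relations are invariant under reversal, so the flows into $001$ and $011$ are $EY$ and $-YD$. The flows at fixed particle number sum to zero, so those into $010$ and $101$ are $-YE-EY$ and $YD+DY$. The flows into $000$ and $111$ vanish. This proves (8.2).

The sum of (8.2) over windows telescopes. It leaves $\Xi$ on the first bond and $-\Xi$ on the last. The additional rates on those bonds cancel these terms, since the flows they produce into $10$ are

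$$
\begin{aligned}
\left(x-\tfrac12\right)\langle W|(ED-DE)&=-\left(x-\tfrac12\right)\langle W|\big(x+(1-2x)D\big)=-\langle W|Y,\\
\left(\tfrac12ED-\left(A+\tfrac12\right)DE\right)|V\rangle&=\left(\tfrac12E-A-\tfrac12\right)|V\rangle=Y|V\rangle .
\end{aligned}
$$

The flows into $01$ are the negatives of these. We have used $A=x^2-x$ and $DE|V\rangle=D|V\rangle=|V\rangle$. Hence $G$ annihilates the weights.

Finally, $G$ conserves particles and has no reservoirs. Under $G$ the mean number of particles to the left of any bond is stationary, so $G$ carries no net current across that bond. The current of $H+G$ is therefore that of $H$, namely $Z_{N-1}/Z_N$.

As a simple example, take $N=3$ and $\alpha=\frac12$. The states $000,001,\dots,111$ have weights $8,4,2,2,3,1,1,1$, and the eight balance equations can be verified by hand. Particle-hole symmetry gives the corresponding lattice gas for $\alpha=1$ and $0<\beta\le1$.

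## 9. Conclusions

We have found necessary and sufficient conditions for the PASEP steady state to be a probability distribution at all lengths when $-1\le q<0$. For $q>-1$ the larger boundary rate must be at least $|q|$. At $q=-1$ the region is strictly larger than the limit of these regions, and positivity at each finite length is decided by the alternating configurations alone. For $\alpha,\beta\le1$ the positive states at $q=-1$ come from an Ising chain, and on two edges of the unit square they are steady states of a lattice gas with three-site rates.

Three questions remain open. We have not found a lattice gas with finite-range rates for the positive states at $q=-1$ with both $\alpha<1$ and $\beta<1$. For $q<-1$ the curve $ab=1$ carries the usual product measure, but we have not classified the positive points on $abq=1$ and $abq^2=1$. We have also not treated boundaries at which particles can both enter and leave.
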